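\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]

\newcommand{\rn}{\mathbb{R}^{n}}
\newcommand{\s}{\mathcal{S}}

\title{An elementary proof of the structure theorem for\\ conformal metrics on $\rn$ with constant $Q$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of A.~Hyder's description of the solutions of
\[
(-\Delta)^{\frac n2}u=(n-1)!e^{nu}\quad\text{in }\rn,\qquad \int_{\rn}e^{nu}dx<\infty,
\]
in odd dimension. Earlier proofs rest on an exponential integrability estimate of Br\'ezis--Merle type and on a theorem of Gorin from real algebraic geometry. We use neither. The first is replaced by evaluating the integral equation at a minimum point of $y\mapsto e^{-u(y)}+|y-x|$, and the second by a few lines of linear algebra.
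\end{abstract}

\section{Introduction to the problem and the main theorem}

Let $n=2m+1\geq3$ be an odd integer. The subject of this note is the equation
\begin{equation}\label{eq}
(-\Delta)^{\frac n2}u=(n-1)!e^{nu}\quad\text{in }\rn,
\end{equation}
under the condition
\begin{equation}\label{V}
V:=\int_{\rn}e^{nu}dx<\infty.
\end{equation}
For $s>0$ the operator $(-\Delta)^s$ acts on the Schwartz space $\s(\rn)$ as the Fourier multiplier $|\xi|^{2s}$, and by duality on
\[
L_s(\rn):=\left\{g\in L^1_{loc}(\rn):\int_{\rn}\frac{|g(x)|}{1+|x|^{n+2s}}dx<\infty\right\}.
\]

\begin{defn}\label{def}
A function $u\in C^\infty(\rn)$ satisfying \eqref{V} is a smooth solution of \eqref{eq}-\eqref{V} if, for $j=m$ or for $j=0$, we have $(-\Delta)^ju\in L_{\frac n2-j}(\rn)$ and
\begin{equation}\label{weak}
\int_{\rn}(-\Delta)^ju\,(-\Delta)^{\frac n2-j}\varphi\,dx=(n-1)!\int_{\rn}e^{nu}\varphi\,dx\quad\text{for all }\varphi\in\s(\rn).
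\end{equation}
\end{defn}

The cases $j=m$ and $j=0$ are Definitions 1.1 and 1.2 of \cite{H}. We treat both, without assuming that they are equivalent.

For such a $u$, the metric $e^{2u}|dx|^2$ has volume $V$ and the same $Q$-curvature as the round sphere $S^n$. The sphere itself provides the solutions $\log\frac{2\lambda}{1+\lambda^2|x-x_0|^2}$. In the plane there are no others, by the work of W.~Chen and C.~Li \cite{CL}, whereas S.-Y.~A.~Chang and W.~Chen \cite{CC} found further solutions in higher even dimensions. The behavior of a general solution was determined by C.~S.~Lin in dimension four, by L.~Martinazzi in every even dimension, and by T.~Jin, A.~Maalaoui, L.~Martinazzi and J.~Xiong in dimension three.

\medskip
\noindent\textbf{Theorem A (\cite{Lin,M,JMMX}).}
\emph{In even dimension and in dimension three, every smooth solution of \eqref{eq}-\eqref{V} satisfies
\[
u(x)=P(x)-\frac{2V}{|S^n|}\log|x|+o(\log|x|)\quad\text{as }|x|\to\infty,
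\]
for a polynomial $P$ with $\deg P<n$ and $\sup P<\infty$.}
\medskip

A.~Hyder extended this to all odd dimensions. To state his result, put
\begin{equation}\label{v}
v(x):=\frac{(n-1)!}{\gamma_n}\int_{\rn}\log\left(\frac{1+|y|}{|x-y|}\right)e^{nu(y)}dy,\qquad
\gamma_n:=\frac{(n-1)!}{2}|S^n|.
\end{equation}

\begin{thm}[{\cite[Theorem 1.2]{H}}]\label{main}
Suppose that $n\geq3$ is odd and that $u$ is a smooth solution of \eqref{eq}-\eqref{V}. Set $\alpha:=2V/|S^n|$. Then $P:=u-v$ is a polynomial with $\deg P\leq n-1$ and $\sup_{\rn}P<\infty$. As $|x|\to\infty$,
\[
v(x)=-\alpha\log|x|+o(\log|x|),
\]
and $D^\beta v(x)\to0$ for all multi-indices $\beta$ with $0<|\beta|\leq n-1$.
\end{thm}

Our purpose is to give a simpler proof of Theorem \ref{main}. The proof in \cite{H} goes through a fractional version of the Br\'ezis--Merle inequality \cite{BM}, nonlocal boundary value problems, and estimates for Green and Poisson kernels. The shortest earlier proof that we know is due to A.~Hyder, G.~Mancini and L.~Martinazzi \cite[Lemmas 3.1--3.5 and Remark 3.1]{HMM}; for related estimates see M.~Li \cite[Section 2]{Li}. Like them, we work directly with \eqref{v}, and we keep the order of steps of \cite{M}: $P$ is a polynomial, $P$ is bounded above, $v$ has the stated behavior. The two difficult steps are done differently.

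The main difficulty is that $e^{nu}$ might concentrate on small balls far from the origin. In \cite{HMM} this is excluded by proving uniform local bounds for the integrals of $e^{qv}$, by the Jensen inequality argument of Br\'ezis and Merle, and feeding them back into \eqref{v} through H\"older's inequality. We need no integrability beyond \eqref{V}. At a minimum point $z$ of $y\mapsto e^{-u(y)}+|y-x|$, the singular part of the potential is at most $u(z)+C$. Thus $u(z)$ cancels from the identity $u=v+P$, and $u\to-\infty$ follows at once (Lemma \ref{decay}). This way of choosing a point is the elementary case of Ekeland's principle \cite{E}, and is familiar in blow-up analysis as the doubling lemma \cite{PQS}. Here no blow-up limit is taken.

The other difficulty is the upper bound for $P$. It is derived in \cite[Lemma 11]{M}, and from there in \cite{H,HMM}, from a variant of a theorem of E.~A.~Gorin \cite{G}, which depends on the Tarski--Seidenberg theorem. In Lemma \ref{poly} we prove the bound directly, using only the characteristic polynomial of a matrix. The penalization and the matrix are borrowed from the optimization algorithm of B.~Hanzon and D.~Jibetean \cite{HJ}.

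The only results used without proof are textbook facts: basic distribution theory, Weyl's lemma, and the Fourier transform of $|x|^{-s}$. Smoothness of $u$ is a hypothesis of Theorem \ref{main}, as it is in \cite{H}. The separate result that weak solutions are smooth, \cite[Theorem 1.1]{H}, is neither used nor reproved.

\section{The potential and the decomposition of solutions}

From now on $u$ is as in Theorem \ref{main}, and constants $C$ may depend on $u$. We write
\[
f:=\frac{(n-1)!}{\gamma_n}e^{nu},\qquad k(x):=\log^+\frac1{|x|}.
\]
Then $\int_{\rn}f\,dx=\alpha>0$, and $k\geq 0$ is integrable and vanishes outside $B_1$. Removing the singularity from the kernel in \eqref{v} gives
\begin{equation}\label{split}
v=w+k*f,\qquad w(x):=\int_{\rn}\log\left(\frac{1+|y|}{\max\{1,|x-y|\}}\right)f(y)dy.
\end{equation}
The next lemma is a form of the standard estimates of \cite[Lemmas 2.1 and 2.4]{Lin}.

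\begin{lem}\label{pot}
The function $v$ is continuous, and:
\begin{itemize}
\item[(i)] $|w(x)|\leq\alpha\log(2+|x|)$ on $\rn$, and $w(x)/\log|x|\to-\alpha$ as $|x|\to\infty$;
\item[(ii)] for $0<|\beta|\leq n-1$ the weak derivative $D^\beta v$ exists, and $|D^\beta v|\leq C\,|\cdot|^{-|\beta|}*f$ almost everywhere;
\item[(iii)] $D^\beta v\in L_s(\rn)$ for $0\leq|\beta|\leq n-1$ and all $s>0$.
\end{itemize}
\end{lem}

\begin{proof}
By the triangle inequality,
\[
\frac1{2+|x|}\leq\frac{1+|y|}{\max\{1,|x-y|\}}\leq2+|x|.
\]
This gives the bound in (i). For fixed $y$, the logarithm of the middle term divided by $\log|x|$ tends to $-1$. Dominated convergence gives the limit in (i), and also the continuity of $w$. The function $k*f$ is continuous because $f$ is.

The kernel in \eqref{v} is thus bounded in absolute value by $\log(2+|x|)+k(x-y)$, so Fubini's theorem applies whenever $v$ is integrated against a Schwartz function. Since $\log|\cdot|\in W^{n-1,1}_{loc}(\rn)$, we get $D^\beta v=-(D^\beta\log|\cdot|)*f$ for $0<|\beta|\leq n-1$, which proves (ii). For these $\beta$ the kernel $|\cdot|^{-|\beta|}$ lies in $L^1+L^\infty$, hence so does $D^\beta v$. Together with (i) and $k*f\in L^1$, this proves (iii).
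\end{proof}

Since $k*f\geq0$, part (i) shows that $P=u-v$ satisfies
\begin{equation}\label{Pu}
P(x)\leq u(x)+\alpha\log(2+|x|).
\end{equation}

We shall test \eqref{weak} only with functions in
\[
\s_*:=\{\varphi\in\s(\rn):\hat\varphi\in C_c^\infty(\rn\setminus\{0\})\}.
\]
These have integral zero, and each $(-\Delta)^s$ maps $\s_*$ onto itself. As in \cite[Lemma 2.4]{H}, we observe that
\begin{equation}\label{F}
\text{if $g\in L_s(\rn)$ annihilates $\s_*$, then $g$ is a polynomial of degree $<2s$.}
\end{equation}
Indeed, $\hat g$ is supported at the origin, so $g$ is a polynomial, and membership in $L_s(\rn)$ bounds its degree.

\begin{prop}\label{dec}
$P$ is a polynomial of degree at most $n-1$.
\end{prop}

\begin{proof}
Let $j$ be as in Definition \ref{def} and let $\varphi\in\s_*$. Lemma \ref{pot}(iii) allows us to integrate by parts. Then Fubini's theorem and Lemma \ref{fund} below give
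\[
\int_{\rn}(-\Delta)^jv\,(-\Delta)^{\frac n2-j}\varphi\,dx=\int_{\rn}v\,(-\Delta)^{\frac n2}\varphi\,dx=\gamma_n\int_{\rn}f\varphi\,dy.
\]
The term $\log(1+|y|)$ does not contribute, since $(-\Delta)^{\frac n2}\varphi$ has integral zero. Subtracting from \eqref{weak}, we see that $(-\Delta)^jP\in L_{\frac n2-j}(\rn)$ annihilates $\s_*$.

If $j=0$, the claim follows from \eqref{F}. If $j=m$, then \eqref{F} says that $\Delta^mP$ is constant. By \eqref{Pu} we have $P^+\leq e^{nu}+\alpha\log(2+|x|)$, so $P^+\in L_{\frac n2}(\rn)$, and Lemma \ref{liou} below applies.
\end{proof}

\section{Behavior of solutions at infinity}

\subsection{A lemma on real polynomials}

\begin{lem}\label{poly}
Let $p$ be a real polynomial on $\rn$ such that
\[
\int_{\rn}e^{p(x)}(2+|x|)^{-N}dx<\infty
\]
for some $N\geq0$. Then $p$ is bounded above.
\end{lem}

\begin{proof}
Suppose that $\sup p=\infty$, and fix an odd integer $d\geq\deg p$.

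\smallskip
\noindent\emph{Step 1.} We begin as in \cite[Lemma 11]{M}. On the ball with center $x$ and radius $(2+|x|)^{-d}$ we have $|\nabla p|\leq C(2+|x|)^d$, and hence $p\geq p(x)-C$. Integrating over this ball gives $e^{p(x)}\leq C(2+|x|)^{N+nd}$, so
\begin{equation}\label{plog}
p(x)\leq C\log(2+|x|)\quad\text{on }\rn.
\end{equation}

\noindent\emph{Step 2.} For $t\geq1$ let $z=z(t)$ be a maximum point of
\[
x\mapsto p(x)-\frac1{(d+1)t}\sum_{i=1}^nx_i^{d+1}.
\]
It exists because $d+1$ is even and larger than $\deg p$. Put $\lambda(t):=p(z(t))$. Comparison with any fixed $x$ gives $\liminf_{t\to\infty}\lambda(t)\geq p(x)$. At the maximum point,
\begin{equation}\label{crit}
z_i^d=t\,\partial_ip(z),\qquad i=1,\dots,n.
\end{equation}
Hence $|z|^d\leq Ct(1+|z|)^{d-1}$, and so $|z|\leq Ct$. With \eqref{plog} we conclude that
\begin{equation}\label{slow}
\lambda(t)\to\infty\quad\text{and}\quad\lambda(t)=O(\log t)\qquad\text{as }t\to\infty.
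\end{equation}

\noindent\emph{Step 3.} Let $I:=\{0,\dots,d-1\}^n$. A monomial $z^\mu$ with $\mu\notin I$ has a factor $z_i^d$, and substituting \eqref{crit} for this factor lowers the total degree in $z$. Finitely many such substitutions give
\[
p(z)z^\mu=\sum_{\nu\in I}a_{\mu\nu}(t)z^\nu,\qquad\mu\in I,
\]
where the $a_{\mu\nu}$ are polynomials whose coefficients depend only on $p$ and $d$. The vector $(z^\mu)_{\mu\in I}$ is nonzero, since $z^0=1$. Therefore $\lambda(t)$ is an eigenvalue of the matrix $A(t):=(a_{\mu\nu}(t))$.

The polynomial $\det(s\,\mathrm{Id}-A(t))$ is monic in $s$, hence nonzero. Write it as $\sum_{l=0}^Lq_l(s)t^l$ with $q_L\not\equiv0$. Setting $s=\lambda(t)$, dividing by $t^L$ and using \eqref{slow}, we find
\[
q_L(\lambda(t))=-\sum_{l<L}q_l(\lambda(t))\,t^{l-L}\to0\quad\text{as }t\to\infty.
\]
This is impossible, because $q_L$ is a nonzero polynomial and $\lambda(t)\to\infty$.
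\end{proof}

\subsection{Proof of Theorem \ref{main}}

By \eqref{Pu} we have $e^{nP}(2+|x|)^{-n\alpha}\leq e^{nu}\in L^1(\rn)$. Thus Proposition \ref{dec} and Lemma \ref{poly}, applied to $p=nP$, give
\begin{equation}\label{Pbound}
\sup_{\rn}P<\infty.
\end{equation}
The next lemma takes the place of the Br\'ezis--Merle estimate.

\begin{lem}\label{decay}
$u(x)\to-\infty$ as $|x|\to\infty$.
\end{lem}

\begin{proof}
Otherwise there is $M\geq1$ such that $e^{-u(x)}\leq M$ at points $x$ with $|x|$ arbitrarily large. For such an $x$, let $z$ be a minimum point of the continuous coercive function
\[
y\mapsto e^{-u(y)}+|y-x|,
\]
and put $r:=\frac12e^{-u(z)}$. The constants below do not depend on $x$.

Comparison with $y=x$ gives $2r+|z-x|\leq M$. In particular $r\leq M$, and $\int_{B_1(z)}f\,dy\leq1$ once $|x|$ is large. Comparison with a general $y$ gives $e^{-u(y)}\geq2r-|y-z|$, so
\[
f\leq Cr^{-n}\quad\text{on }B_r(z).
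\]
On $B_1$ we have $k(y)=\log\frac r{|y|}+\log\frac1r\leq k(\frac yr)+\log\frac Mr$. Since $\log\frac Mr\geq0$, it follows that
\begin{align*}
(k*f)(z)&\leq\int_{B_r}k\left(\frac yr\right)f(z-y)dy+\log\frac Mr\int_{B_1(z)}f\,dy\\
&\leq C\|k\|_{L^1}+\log\frac Mr\;\leq\;C+u(z).
\end{align*}
Inserting this in $u(z)=P(z)+w(z)+(k*f)(z)$ and cancelling $u(z)$, we obtain
\[
P(z)+w(z)\geq-C.
\]
But $|z|\geq|x|-M$ is arbitrarily large, $P$ is bounded above by \eqref{Pbound}, and $w\to-\infty$ at infinity by Lemma \ref{pot}(i). This is a contradiction.
\end{proof}

Splitting $k*f$ at a small radius is a standard device when a pointwise bound on $f$ is assumed; see for instance \cite[Theorem 2.2]{HYZ}. Above, the choice of $z$ supplies that bound.

We can now finish the proof. By Lemma \ref{decay}, the integrable function $f$ is bounded and tends to zero at infinity. Let $K$ be one of the kernels $k,|\cdot|^{-1},\dots,|\cdot|^{1-n}$. Each is integrable on $B_1$, bounded outside $B_1$, and tends to zero at infinity. By dominated convergence in each integral,
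\[
(K*f)(x)=\int_{B_1}K(y)f(x-y)dy+\int_{|x-y|\geq1}K(x-y)f(y)dy\to0
\]
as $|x|\to\infty$. Taking $K=k$, we get from \eqref{split} and Lemma \ref{pot}(i) that
\[
v(x)=w(x)+o(1)=-\alpha\log|x|+o(\log|x|).
\]
Taking $K=|\cdot|^{-|\beta|}$, we get from Lemma \ref{pot}(ii) that $D^\beta v(x)\to0$ for $0<|\beta|\leq n-1$. There is no exceptional null set, because $v=u-P$ is smooth. Together with Proposition \ref{dec} and \eqref{Pbound}, this proves Theorem \ref{main}. \qed

\appendix
\section{Appendix}

We include proofs of the two standard linear facts used in Proposition \ref{dec}.

\begin{lem}[Fundamental solution]\label{fund}
For $\varphi\in\s_*$ and $y\in\rn$,
\[
\int_{\rn}\log\frac1{|x-y|}\,(-\Delta)^{\frac n2}\varphi(x)dx=\gamma_n\varphi(y).
\]
\end{lem}

\begin{proof}
For $0<s<n$, convolution with $|x|^{-s}$ acts on $\s(\rn)$ as the Fourier multiplier $c_s|\xi|^{s-n}$, where $c_s=2^{n-s}\pi^{n/2}\Gamma(\frac{n-s}2)/\Gamma(\frac s2)$; see \cite[Chapter V, \S1]{S}. Since $(-\Delta)^{\frac n2}\varphi$ has integral zero,
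\[
\int_{\rn}\frac{|x-y|^{-s}-1}{s}\,(-\Delta)^{\frac n2}\varphi(x)dx=\frac{c_s}s(-\Delta)^{\frac s2}\varphi(y).
\]
Let $s\downarrow0$ and use dominated convergence. The constant $c_s/s$ tends to $2^{n-1}\pi^{n/2}\Gamma(\frac n2)$, which equals $\gamma_n$ by the duplication formula.
\end{proof}

The following Liouville theorem is close to \cite[Theorem 6]{M}. We take the use of $|h|=2h^+-h$ from there, but need no interior derivative estimates.

\begin{lem}\label{liou}
Let $h\in C^0(\rn)$ satisfy $\Delta^{m+1}h=0$ in the sense of distributions, and suppose that $h^+\in L_{\frac n2}(\rn)$. Then $h$ is a polynomial of degree at most $n-1$.
\end{lem}

\begin{proof}
By Weyl's lemma $h$ is smooth. Its average $\bar h$ over all rotations is smooth and radial, and $\Delta^{m+1}\bar h=0$. Radial harmonic functions on $\rn$ are constant, and $\Delta|x|^{2i+2}$ is a positive multiple of $|x|^{2i}$. By induction on $i=0,\dots,m$, the function $\Delta^{m-i}\bar h$ is therefore a linear combination of $1,|x|^2,\dots,|x|^{2i}$. As $2m=n-1$, we get $\bar h\in L_{\frac n2}(\rn)$. Hence
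\[
\int_{B_R}\frac{|h|}{1+|x|^{2n}}dx=\int_{B_R}\frac{2h^+-\bar h}{1+|x|^{2n}}dx
\]
is bounded independently of $R$, and $h\in L_{\frac n2}(\rn)$. In particular $h$ is tempered, so it annihilates $\Delta^{m+1}\s_*=\s_*$. Now apply \eqref{F}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BM} H.~Br\'ezis, F.~Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations \textbf{16} (1991), 1223--1253.

\bibitem{CC} S.-Y.~A.~Chang, W.~Chen, \emph{A note on a class of higher order conformally covariant equations}, Discrete Contin. Dynam. Systems \textbf{7} (2001), 275--281.

\bibitem{CL} W.~Chen, C.~Li, \emph{Classification of solutions of some nonlinear elliptic equations}, Duke Math. J. \textbf{63} (1991), 615--622.

\bibitem{E} I.~Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. \textbf{47} (1974), 324--353.

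\bibitem{G} E.~A.~Gorin, \emph{Asymptotic properties of polynomials and algebraic functions of several variables}, Russian Math. Surveys \textbf{16} (1961), no.~1, 93--119.

\bibitem{HJ} B.~Hanzon, D.~Jibetean, \emph{Global minimization of a multivariate polynomial using matrix methods}, J. Global Optim. \textbf{27} (2003), 1--23.

\bibitem{HYZ} X.~Huang, D.~Ye, F.~Zhou, \emph{Normal conformal metrics with prescribed $Q$-curvature in $\mathbb R^{2n}$}, arXiv:2502.16881 (2025).

\bibitem{H} A.~Hyder, \emph{Structure of conformal metrics on $\rn$ with constant $Q$-curvature}, arXiv:1504.07095 (2015).

\bibitem{HMM} A.~Hyder, G.~Mancini, L.~Martinazzi, \emph{Local and nonlocal singular Liouville equations in Euclidean spaces}, arXiv:1808.03624 (2018).

\bibitem{JMMX} T.~Jin, A.~Maalaoui, L.~Martinazzi, J.~Xiong, \emph{Existence and asymptotics for solutions of a non-local $Q$-curvature equation in dimension three}, Calc. Var. Partial Differential Equations \textbf{52} (2015), 469--488.

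\bibitem{Li} M.~Li, \emph{The total $Q$-curvature, volume entropy and polynomial growth polyharmonic functions}, arXiv:2306.15623 (2023).

\bibitem{Lin} C.~S.~Lin, \emph{A classification of solutions of a conformally invariant fourth order equation in $\rn$}, Comment. Math. Helv. \textbf{73} (1998), 206--231.

\bibitem{M} L.~Martinazzi, \emph{Classification of solutions to the higher order Liouville's equation on $\mathbb R^{2m}$}, Math. Z. \textbf{263} (2009), 307--329.

\bibitem{PQS} P.~Pol\'a\v cik, P.~Quittner, P.~Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems, I: Elliptic equations and systems}, Duke Math. J. \textbf{139} (2007), 555--579.

\bibitem{S} E.~M.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
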